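\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\ad}{\operatorname{ad}^0}
\newcommand{\rank}{\operatorname{rank}}

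\begin{document}
\title[Half-integral weight forms and a question of Hida]{Half-integral weight congruences and a question of Hida}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hida asked whether a congruence between two newforms of even weight is inherited by the Fourier coefficients of the corresponding forms of half-integral weight. The usual approach through theta lifts gives a nontrivial congruence only if some twisted central $L$-value is known to be a unit.

In this paper we answer the question affirmatively, with no hypothesis on $L$-values, for newforms of odd squarefree level and weight at least $4$, at primes satisfying the standard conditions of the minimal Taylor--Wiles method. We show that at such primes Kohnen's plus space is locally free of rank one over the Hecke algebra and has multiplicity one modulo $p$. Moreover, a single Shimura lift is an isomorphism of the localized integral lattices. As applications we prove that in level one the ratios of twisted central values are squares in the Hecke algebra, and we obtain congruences between ordinary forms of different weights.
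\end{abstract}
\maketitle

\section{Introduction and Statement of results}

Congruences between modular forms connect the arithmetic of Fourier coefficients with Galois representations, Selmer groups, and special values of $L$-functions. In integral weight a newform is determined by its Hecke eigenvalues, so a congruence of eigenvalues is the same thing as a congruence of $q$-series. In half-integral weight the eigenvalues only relate coefficients whose indices differ by a square factor. The remaining coefficients are essentially square roots of central $L$-values, and it is not at all clear that they should respect congruences. In this paper we show that they do.

To state the problem, let $N$ be odd and squarefree, let $k\geq 2$, and set $q:=e^{2\pi iz}$. We write $S_{2k}(N)$ for the cusp forms of weight $2k$ on $\Gamma_0(N)$. \textit{Kohnen's plus space} $S^+_{k+1/2}(N)$ consists of the cusp forms
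\[
g(z)=\sum_{n\geq 1}c_g(n)\,q^n
\]
of weight $k+\frac12$ on $\Gamma_0(4N)$ with $c_g(n)=0$ unless $(-1)^kn\equiv 0,1\pmod 4$. By work of Shimura \cite{Sh} and Kohnen \cite{Ko}, every newform $f=\sum a_f(n)q^n\in S_{2k}(N)$ corresponds to a form $g\in S^+_{k+1/2}(N)$, unique up to scaling, with
\[
T(\ell^2)g=a_f(\ell)\,g \qquad\text{for all primes } \ell\nmid 2N.
\]

Fix a prime $p\geq 7$ with $p\nmid N$, and identify $\overline{\Q}_p$ with $\C$. Let $\calO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, with maximal ideal $\lambda$ and residue field $\F$. We call $g$ \textit{primitive} if its coefficients lie in $\calO$ and do not all lie in $\lambda$. If two primitive eigenforms $g$ and $g'$ are congruent, then so are their eigenvalues. Hida asked whether the converse is true (see \cite{Ma,Kob}).

Maeda \cite{Ma} verified an example, and Koblitz \cite{Kob} studied the question in the setting of $p$-adic congruences. Related congruences were obtained by Stevens \cite{St} and Hida \cite{Hi} for $p$-adic families, and by McGraw and Ono \cite{MO}. The results closest to ours are those of Dummigan and Krishnamoorthy \cite{DK} and of Dummigan \cite{Du}, who lift congruences between newforms by means of explicit maps from integral to half-integral weight. The difficulty with any such theta lift is that its image need not be primitive, so the resulting congruence may read $0\equiv 0$. To exclude this one needs a quadratic twist whose algebraic central value is a $\lambda$-adic unit, which is a hard problem in its own right (see \cite{Pr}). The theorem of Ono and Skinner \cite{OS} on this problem omits finitely many primes, and the congruence primes of $f$ may well be among them.

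Here we work directly in half-integral weight, and our hypotheses concern only the residual representation $\rhobar:G_\Q\to\GL_2(\F)$ of $f$ and the coefficient $a_f(p)$. We say that $\lambda$ is \textit{admissible} for $f$ if the following hold.
\begin{enumerate}
\item[(A1)] The restriction of $\rhobar$ to $G_{\Q(\zeta_p)}$ is absolutely irreducible.
\item[(A2)] The representation $\rhobar$ is ramified at every prime dividing $N$.
\item[(A3)] If $p<2k$, then $a_f(p)$ is a unit. If in addition $2k\equiv 2\pmod{p-1}$, then $a_f(p)^2\not\equiv 1\pmod\lambda$.
\end{enumerate}

\begin{theorem}\label{CongTheorem}
Let $f,f'\in S_{2k}(N)$ be newforms, and let $g,g'$ be corresponding primitive forms in $S^+_{k+1/2}(N)$. Suppose that $\lambda$ is admissible for $f$, that $j\geq1$, and that
\[
a_f(\ell)\equiv a_{f'}(\ell)\pmod{\lambda^j}\qquad\text{for all primes }\ell\nmid 2N.
\]
Then there is a unit $u\in\calO^\times$ such that
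\[
c_g(n)\equiv u\,c_{g'}(n)\pmod{\lambda^j}\qquad\text{for all } n\geq 1.
\]
\end{theorem}

\begin{remark}
If $N=1$ and $p>2k$, then (A1) is the only condition. We do not treat Eisenstein primes, primes at which the level can be lowered, or weight $\frac32$.
\end{remark}

Theorem \ref{CongTheorem} follows from a description of the plus space as an integral Hecke module. Let $\calS(N)$ and $S_{2k}(N,\calO)$ be the lattices of forms with coefficients in $\calO$ in $S^+_{k+1/2}(N)$ and in $S_{2k}(N)$. The polynomial ring $\calO[T_\ell:\ell\nmid 2N]$ acts on both, with $T_\ell$ acting as $T(\ell^2)$ and as $T(\ell)$ respectively. Let $\m$ be the maximal ideal generated by $\lambda$ and all $T_\ell-a_f(\ell)$. We put
\[
H:=\calS(N)_{\m},
\]
which is a direct summand of $\calS(N)$, and we let $\T$ be the image of the polynomial ring in $\operatorname{End}_\calO(H)$. For a fundamental discriminant $D$ with $(-1)^kD>0$, the \textit{$D$-th Shimura lift} is
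\[
\Sh_D(\phi):=\sum_{n\geq1}\Bigg(\sum_{\substack{d\mid n\\ (d,N)=1}}\leg{D}{d}d^{k-1}c_\phi\left(\frac{|D|n^2}{d^2}\right)\Bigg)q^n .
\]

\begin{theorem}\label{FreeTheorem}
Suppose that $\lambda$ is admissible for the newform $f\in S_{2k}(N)$, and let $g$ be a corresponding primitive form. Then the following are true.
\begin{enumerate}
\item The module $H$ is free of rank one over $\T$.
\item Every element of $\calS(N)/\lambda\calS(N)$ that is annihilated by $\m$ is a multiple of $g$ modulo $\lambda$.
\item There is a fundamental discriminant $D_0$ with $(-1)^kD_0>0$ for which $c_g(|D_0|)$ is a unit. For any such $D_0$ there are elements $t_n\in\T$ such that
\[
c_\phi(n)=c_{t_n\phi}(|D_0|)\qquad\text{for all }\phi\in H\text{ and }n\geq1,
\]
and $\Sh_{D_0}:H\to S_{2k}(N,\calO)_\m$ is an isomorphism.
\end{enumerate}
\end{theorem}

To prove Theorem \ref{FreeTheorem} we use the patching method of Taylor and Wiles \cite{TW}, in the form found by Diamond \cite{Di} and independently by Fujiwara, in which freeness is a conclusion rather than a hypothesis. Its use for coherent cohomology was developed by Harris \cite{Ha}. Three further facts are needed in half-integral weight. The plus space with character gives Galois representations that are unramified at $2$, its integral lattice is projective over the diamond operators, and stabilization at an auxiliary prime does not annihilate any form modulo $\lambda$.

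We give two applications. The first concerns central values. For a normalized eigenform $h\in S_{2k}(1)$ let
\[
L^*(h,D):=|D|^{k-\frac12}L(h\otimes\chi_D,k),\qquad \chi_D:=\leg{D}{\cdot}.
\]
If $h$ lies in $S_{2k}(N,\calO)_\m$, then we write $t(h)$ for the eigenvalue of $t\in\T$ on $h$.

\begin{corollary}\label{LCor}
Assume the notation of Theorem \ref{FreeTheorem} with $N=1$. Then every normalized eigenform $h\in S_{2k}(1,\calO)_\m$ satisfies $L^*(h,D_0)\neq0$, and for every fundamental discriminant $D$ with $(-1)^kD>0$ we have
\[
\frac{L^*(h,D)}{L^*(h,D_0)}=t_{|D|}(h)^2 .
\]
\end{corollary}

\noindent Thus these ratios are $\lambda$-integral, and their square roots can be chosen compatibly with all congruences among the forms $h$ at once.

The second application allows the weight to vary.

\begin{theorem}\label{WeightTheorem}
Let $2\leq k<k'$ with $k\equiv k'\pmod{p-1}$. Let $f\in S_{2k}(N)$ and $f'\in S_{2k'}(N)$ be newforms, with corresponding primitive forms $g$ and $g'$. Suppose that $\lambda$ is admissible for $f'$ and that $a_f(\ell)\equiv a_{f'}(\ell)\pmod\lambda$ for all primes $\ell\nmid 2N$. Then $g\equiv ug'\pmod\lambda$ for some $u\in\calO^\times$.
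\end{theorem}

To illustrate this theorem, recall from \cite{KZ} that Ramanujan's function $\Delta$ corresponds to
\begin{equation}\label{eq:delta}
\delta(z)=q-56q^4+120q^5-240q^8+9q^9+\cdots .
\end{equation}
The image of the mod $13$ representation of $\Delta$ contains $\SL_2(\F_{13})$ \cite{SD}, and $\tau(13)\equiv 8\pmod{13}$. Hence, if an eigenform of level one and weight $12+24i$ is congruent to $\Delta$ modulo $\lambda\mid 13$, then its partner of weight $12i+\frac{13}{2}$ can be scaled to be congruent to $\delta$. In Section \ref{WeightSection} we use the same example to show that Theorem \ref{FreeTheorem} (2) is false without (A3).

The paper is organized as follows. In Section \ref{PlusSection} we recall the Shimura correspondence and determine the level of the lifts of the plus space. In Section \ref{LatticeSection} we prove that the integral plus space is projective over the diamond operators. Section \ref{GaloisSection} collects the required results on Galois deformations, and in Section \ref{AuxSection} we construct the modules to be patched. Theorems \ref{CongTheorem} and \ref{FreeTheorem} and Corollary \ref{LCor} are proved in Section \ref{MainSection}, and Theorem \ref{WeightTheorem} in Section \ref{WeightSection}.

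\section{Shimura lifts and the plus space}\label{PlusSection}

Throughout, $M$ is odd and squarefree, and $\chi$ is an even Dirichlet character modulo $M$. Let $\theta(z):=\sum_{n\in\Z}q^{n^2}$. The space $S_{k+1/2}(4M,\chi)$ consists of the cusp forms $\phi$ for which $\phi/\theta^{2k+1}$ is multiplied by $\chi(d)$ under every $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(4M)$. Its subspace $S^+_{k+1/2}(M,\chi)$ is defined by the same condition on coefficients as before. We let $\langle d\rangle$ act on this space by $\chi(d)$.

For a prime $\ell\nmid 2M$, the $n$-th coefficient of $T(\ell^2)\phi$ is
\begin{equation}\label{eq:Hecke}
c_\phi(\ell^2n)+\chi(\ell)\leg{(-1)^kn}{\ell}\ell^{k-1}c_\phi(n)+\chi(\ell^2)\,\ell^{2k-1}c_\phi(n/\ell^2).
\end{equation}
For $\ell\mid 2M$, the $n$-th coefficient of $U(\ell^2)\phi$ is $c_\phi(\ell^2n)$. These operators commute, those with $\ell$ odd preserve the plus space, and the $T(\ell^2)$ are simultaneously diagonalizable.

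The following results are due to Kohnen \cite{Ko}.

\begin{theorem}\label{KohnenTheorem}
There is an isomorphism $S^+_{k+1/2}(M)\cong S_{2k}(M)$ that takes $T(\ell^2)$ to $T(\ell)$ for all $\ell\nmid 2M$. If $g$ corresponds to a newform $f$ of level $M$, and $D$ is a fundamental discriminant with $(-1)^kD>0$, then
\begin{equation}\label{eq:squareclass}
c_g(|D|n^2)=c_g(|D|)\sum_{\substack{d\mid n\\(d,M)=1}}\mu(d)\leg{D}{d}d^{k-1}a_f(n/d).
\end{equation}
\end{theorem}

\noindent For $M=N$, equation (\ref{eq:squareclass}) says that $\Sh_D(g)=c_g(|D|)f$.

We also need characters of $p$-power order. For these we use the general correspondence of Shimura \cite{Sh}, whose level was determined by Niwa \cite{Ni} and Cipra \cite{Ci}.

\begin{theorem}\label{ShimuraTheorem}
For $k\geq2$ there are linear maps
\[
\sigma_t:S_{k+1/2}(4M,\chi)\to S_{2k}(2M,\chi^2),
\]
indexed by the squarefree integers $t\geq1$, whose kernels have trivial intersection. They take $T(\ell^2)$ to $T(\ell)$ for $\ell\nmid 2M$, and $U(\ell^2)$ to $U(\ell)$ for $\ell\mid 2M$.
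\end{theorem}

On the plus space the factor $2$ in the level can be removed. We include a short proof that is valid for every $\chi$.

\begin{lemma}\label{OddLemma}
Let $\phi\in S^+_{k+1/2}(M,\chi)$ be a nonzero eigenform of all $T(\ell^2)$ with $\ell\nmid 2M$. Then the newform $h$ of weight $2k$ and character $\chi^2$ with the same eigenvalues has level dividing $M$.
\end{lemma}

\begin{proof}
We use Petersson products normalized by the volume, so that they do not depend on the choice of group. Let $\phi^*(z):=\phi(z+\frac12)$, and put
\[
\gamma:=\begin{pmatrix}1&0\\4M&1\end{pmatrix},\qquad
\gamma':=\begin{pmatrix}1+2M&-M\\4M&1-2M\end{pmatrix}.
\]
Then $\gamma z+\frac12=\gamma'(z+\frac12)$. Since $1-2M\equiv3\pmod4$, the theta multiplier of $\gamma'$ is $\pm i$. Thus
\[
\phi(\gamma z)=(4Mz+1)^{k+\frac12}\phi(z),\qquad
\phi^*(\gamma z)=\pm i\,(4Mz+1)^{k+\frac12}\phi^*(z).
\]
It follows that $\phi$ and $\phi^*$ are orthogonal, and clearly they have the same norm. The plus condition gives $\frac12(\phi+\phi^*)(z)=(U(4)\phi)(4z)$. Comparing norms, we obtain $\frac12\|\phi\|^2=4^{-k-\frac12}\|U(4)\phi\|^2$, that is,
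\begin{equation}\label{eq:U4}
\|U(4)\phi\|=2^k\|\phi\|.
\end{equation}

By Theorem \ref{ShimuraTheorem} the level of $h$ divides $2M$. Suppose that it is even. Then each $\sigma_t(\phi)$ is a combination of forms $h(dz)$ with $d$ odd, so $U(2)$ acts on it by $a_h(2)$. Hence $U(4)\phi=a_h(2)\phi$. But $2$ exactly divides the level of $h$ and $\chi^2$ has odd conductor, so $|a_h(2)|=2^{k-1}$ by the theory of newforms. This contradicts (\ref{eq:U4}).
\end{proof}

\section{The integral plus space and diamond operators}\label{LatticeSection}

In this section we assume that $p\nmid M$ and that $\calO$ contains $\zeta_8:=e^{2\pi i/8}$. Let $G:=(\Z/M\Z)^\times$, and let $\calS_1(M)$ be the set of forms in $\bigoplus_\chi S^+_{k+1/2}(M,\chi)$ with coefficients in $\calO$.

\begin{prop}\label{ProjProp}
The set $\calS_1(M)$ is a lattice of full rank in $\bigoplus_\chi S^+_{k+1/2}(M,\chi)$. It is stable under the operators $\langle d\rangle$, and it is a projective $\calO[G]$-module.
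\end{prop}

\begin{proof}
We first prove the analogous statement for a space of integral weight, and then realize $\calS_1(M)$ as a direct summand of that space.

Let $\Gamma:=\Gamma(8)\cap\Gamma_1(M)$. Let $X$ be the compactified modular curve over $\calO$ that classifies elliptic curves with a full level $8$ structure of determinant $\zeta_8$ and an embedding of $\mu_M$ (see \cite{KM}). It is smooth and proper with geometrically connected fibers, and its cuspidal divisor $C$ is \'etale over $\calO$. The group
\[
\Gamma_0(M)/\Gamma\cong\SL_2(\Z/8\Z)\times G
\]
acts on $X$ and on the Hodge bundle $\omega$. All cusp widths are divisible by $8$, so the divisor of $\Delta=\eta^{24}$ equals $8C_0$ for an invariant cuspidal divisor $C_0$. Define
\[
\calL:=\omega^{k+2}(-C_0-C),\qquad V:=H^0(X,\calL).
\]
By the $q$-expansion principle, $V$ consists of the forms $F$ of weight $k+2$ on $\Gamma$ that have coefficients in $\calO$ and for which $F/\eta^3$ vanishes at every cusp. Since $\Omega^1_X\cong\omega^2(-C)$ and $\deg C_0=\frac32\deg\omega$, we have on each fiber
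\[
\deg\calL-\deg\Omega^1_X=\left(k-\tfrac32\right)\deg\omega>0.
\]
Therefore $H^1(X,\calL)=0$.

The group $G$ acts freely on $X$. Away from the cusps this holds because an elliptic curve with full level $8$ structure has no nontrivial automorphisms. At the cusps it may be checked over $\C$, as $C$ is \'etale. An element of $\Gamma(8)\cap\Gamma_0(M)$ that fixes a cusp is unipotent, so its lower right entry satisfies $(d-1)^2\equiv0\pmod M$. Since $M$ is squarefree, $d\equiv1\pmod M$.

Thus $X\to X/G$ is an \'etale Galois cover, and $\calL$ descends to $X/G$. The \v{C}ech complex of $\calL$ for the pullback of a finite affine cover of $X/G$ is then a bounded complex of flat $\calO[G]$-modules. Its only cohomology is $V$, in degree $0$. Hence $V$ is flat over $\calO[G]$, and being finitely generated it is projective.

Now let $\Phi(z):=\eta(z)^3\theta(z/4)^{2k+1}$. The functions $\eta(z)^3\theta(z/4)$ and $\theta(z/4)^2$ are sums of theta series of binary lattices of levels $8$ and $4$. Thus $\Phi$ is a form of weight $k+2$ on $\Gamma(8)$. Under $\Gamma^0(4)$ it transforms by a character $\nu$ with $\nu^8=1$. Consider the map
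\[
\phi\longmapsto F(z):=\eta(z)^3\phi(z/4).
\]
It commutes with $G$, and it preserves integrality of coefficients in both directions. We have $F(z)/\Phi(z)=(\phi/\theta^{2k+1})(z/4)$. The map therefore identifies $\calS_1(M)$ with the set of $F\in V$ that satisfy
\begin{equation}\label{eq:conditions}
F|\gamma=\nu(\gamma)F\quad\text{for }\gamma\in\Gamma^0(4)\cap\Gamma_1(M),\qquad
F\big|(T-\zeta_8)\big(T-\zeta_8\,i^{(-1)^k}\big)=0.
\end{equation}
Here $T:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, and the second equation is the plus condition. The same description holds over $\C$.

The conditions (\ref{eq:conditions}) say that $F$ is annihilated by a certain right ideal $I$ of $\calO[\SL_2(\Z/8\Z)]$. Since $V$ is torsion-free, we may replace $I$ by its saturation. The order $384$ of $\SL_2(\Z/8\Z)$ is a unit in $\calO$, so by averaging $I$ is a direct summand of the group ring. It is thus generated by $1-e$ for an idempotent $e$, and $\calS_1(M)\cong Ve$. As $e$ commutes with $G$, the proposition follows.
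\end{proof}

\section{Deformations of Galois representations}\label{GaloisSection}

Here we recall the parts of the Taylor--Wiles method that do not involve modular forms. For details we refer to \cite[Chapter 2]{DDT}. From now on $\lambda$ is admissible for $f$, and $\F$ contains the eigenvalues of all elements of $\rhobar(G_\Q)$. Let $\varepsilon$ be the $p$-adic cyclotomic character, and let $G_\ell\supset I_\ell$ denote decomposition and inertia groups.

We call a prime $v\nmid 2Np$ \textit{auxiliary} if $v\equiv1\pmod p$ and the eigenvalues $\alpha_v,\beta_v$ of $\rhobar(\Frob_v)$ are distinct. Since $\alpha_v\beta_v=v^{2k-1}=1$ in $\F$, we have
\begin{equation}\label{eq:notpm}
\alpha_v,\beta_v\notin\{0,1,-1\}.
\end{equation}
Let $Q$ be a product of distinct auxiliary primes, and let $\Delta_Q$ be the largest quotient of $(\Z/Q\Z)^\times$ of $p$-power order. We denote by $R_Q$ the universal ring for deformations $\rho$ of $\rhobar$ to complete local $\calO$-algebras that satisfy the following conditions.
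\begin{enumerate}
\item We have $\det\rho=\varepsilon^{2k-1}$, and $\rho$ is unramified outside $NQp$.
\item For $\ell\mid N$, the restriction $\rho|_{I_\ell}$ is conjugate to $\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)$.
\item If $p>2k$, then $\rho|_{G_p}$ is Fontaine--Laffaille with weights $0$ and $2k-1$. If $p<2k$, then $\rho|_{G_p}$ has an unramified quotient that is free of rank one.
\end{enumerate}
Put $R:=R_1$. These rings are topologically generated by traces of Frobenius elements \cite{Ca2}.

For $v\mid Q$, the restriction of the universal deformation to $G_v$ is a sum of two characters \cite[Lemma 2.44]{DDT}. Let $\xi_v$ be the one whose reduction sends $\Frob_v$ to $\alpha_v$. On $I_v$ it factors through the $p$-part of $\operatorname{Gal}(\Q(\zeta_v)/\Q)=(\Z/v\Z)^\times$. The characters $\xi_v^{-1}|_{I_v}$ make $R_Q$ into an $\calO[\Delta_Q]$-algebra, and the surjection $R_Q\to R$ kills the augmentation ideal $\mathfrak a_Q$ of $\calO[\Delta_Q]$.

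\begin{prop}\label{TWProp}
There is an integer $r\geq0$ with the following property. For every $n\geq1$ there is a product $Q$ of $r$ distinct auxiliary primes $v\equiv1\pmod{p^n}$ such that $R_Q$ is topologically generated over $\calO$ by $r$ elements.
\end{prop}

\begin{proof}
This is the usual argument, and we check the local dimensions. For each place $w$, let $L_w\subset H^1(G_w,\ad\rhobar)$ be the tangent space of the local condition, and put
\[
d_w:=\dim L_w-\dim H^0(G_w,\ad\rhobar).
\]
Then $d_\infty=-1$ and $d_v=1$ for $v\mid Q$. By (A2) we have $d_\ell=0$ for $\ell\mid N$, since $L_\ell$ is the space of unramified classes \cite[Section 2.7]{DDT}. If $p>2k$, then $d_p=1$ \cite[Section 2.4.1]{CHT}.

Suppose that $p<2k$. Let $\mathfrak b\subset\ad\rhobar$ be the stabilizer of the ramified line in $\rhobar|_{G_p}$, and let $\mathfrak n\subset\mathfrak b$ be its nilpotent part. The group $G_p$ acts on $\mathfrak n$ by $\overline\varepsilon^{\,2k-1}\psi^{-2}$, where $\psi$ is unramified and $\psi(\Frob_p)=a_f(p)\bmod\lambda$. This character is nontrivial because $2k-1$ is odd, and it differs from $\overline\varepsilon$ by (A3). Hence $H^0(G_p,\mathfrak n)=H^2(G_p,\mathfrak n)=0$ and $\dim H^1(G_p,\mathfrak n)=1$. The long exact sequence shows that the kernel of
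\[
H^1(G_p,\mathfrak b)\to H^1(G_p,\mathfrak b/\mathfrak n)=\operatorname{Hom}(G_p,\F)
\]
has dimension $\dim H^0(G_p,\mathfrak b)$. Every element of $L_p$ comes from a class whose image under this map is unramified. Thus $\dim L_p\leq1+\dim H^0(G_p,\mathfrak b)$, and again $d_p\leq1$.

Let $r$ be the dimension of the dual Selmer group for $Q=1$. Since $p\geq7$ and (A1) holds, there are $r$ auxiliary primes $v\equiv1\pmod{p^n}$ for whose product the dual Selmer group vanishes. This choice uses only the image of $\rhobar$; see the proofs of \cite[Theorem 2.49]{DDT} and \cite[Proposition 3.2.5]{Ki}. Wiles' formula \cite[Theorem 2.19]{DDT} now bounds the dimension of the tangent space of $R_Q/\lambda$ by $\sum_wd_w\leq r$.
\end{proof}

We use the following criterion of Diamond \cite[Theorem 2.1]{Di}.

\begin{theorem}\label{DiamondTheorem}
Let $A:=\F[[S_1,\dots,S_r]]$, with maximal ideal $\m_A$, and let $B:=\F[[X_1,\dots,X_r]]$. Let $\overline R$ be an $\F$-algebra and $\overline H$ a nonzero $\overline R$-module of finite dimension over $\F$. Suppose that for every $n\geq1$ there are $\F$-algebra homomorphisms $A\to B\to\overline R$, a $B$-module $H_n$, and a $B$-linear map $H_n\to\overline H$ with the following properties.
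\begin{enumerate}
\item The map $B\to\overline R$ is surjective, and $\m_A$ maps to zero in $\overline R$.
\item The induced map $H_n/\m_AH_n\to\overline H$ is an isomorphism.
\item The annihilator $J_n$ of $H_n$ in $A$ lies in $\m_A^n$, and $H_n$ is free over $A/J_n$.
\end{enumerate}
Then $\overline R$ is a complete intersection of dimension zero, and $\overline H$ is free over $\overline R$.
\end{theorem}

\section{Forms of auxiliary level}\label{AuxSection}

Let $Q$ be a product of distinct auxiliary primes. Let $\calS_Q\subset\calS_1(NQ)$ be the submodule fixed by the kernel of $(\Z/NQ\Z)^\times\to\Delta_Q$. By Proposition \ref{ProjProp} it is projective over $\calO[\Delta_Q]$. By (\ref{eq:Hecke}) it is stable under $T(\ell^2)$ for $\ell\nmid 2NQ$, and it is clearly stable under $U(v^2)$ for $v\mid Q$. We define $H_Q$ to be the largest direct summand of $\calS_Q$ on which all of the operators
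\[
T(\ell^2)-a_f(\ell)\quad(\ell\nmid 2NQ),\qquad U(v^2)-\alpha_v\quad(v\mid Q)
\]
are nilpotent modulo $\lambda$. In other words, $H_Q$ is the localization of $\calS_Q$ at the corresponding maximal ideal. For $Q=1$ we recover $H$. Since $\calO[\Delta_Q]$ is a local ring,
\begin{equation}\label{eq:free}
H_Q\text{ is free over }\calO[\Delta_Q].
\end{equation}

\subsection{The action of the deformation ring}

For a newform $h$ of weight $2k$ and character $\chi^2$, let $\rho_h$ be its $p$-adic representation, normalized so that $\Frob_\ell$ has characteristic polynomial $X^2-a_h(\ell)X+\chi^2(\ell)\ell^{2k-1}$. If $\rho_h$ lifts $\rhobar$, then $h$ cannot be special at an auxiliary prime $v$, because that would force $\alpha_v/\beta_v=v^{\pm1}=1$.

\begin{prop}\label{ActionProp}
The ring $R_Q$ acts on $H_Q$ in such a way that the trace of $\Frob_\ell$ acts as $\langle\ell\rangle^{-1}T(\ell^2)$ for $\ell\nmid 2NQp$. The resulting action of $\Delta_Q$ is the one given by the diamond operators.
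\end{prop}

\begin{proof}
We may assume that $H_Q\neq0$. Let $\T_Q\subset\operatorname{End}_\calO(H_Q)$ be generated by the diamond operators and the $T(\ell^2)$ with $\ell\nmid 2NQ$. This is a reduced local ring, finite and flat over $\calO$, with residue field $\F$.

Each homomorphism $\T_Q\to\overline\Q_p$ is given by an eigenform $\phi\in H_Q\otimes\overline\Q_p$, whose character $\chi$ factors through $\Delta_Q$. We may choose $\phi$ so that $U(v^2)\phi=u_v\phi$ for all $v\mid Q$. Then $u_v$ reduces to $\alpha_v$. Let $h$ be the newform attached to $\phi$ by Lemma \ref{OddLemma}, and put
\[
\rho:=\rho_h\otimes\chi^{-1}.
\]

Since $\chi$ has $p$-power order, $\rho$ lifts $\rhobar$, and its determinant is $\varepsilon^{2k-1}$. By Lemma \ref{OddLemma} it is unramified outside $NQp$. At $\ell\mid N$ the form $h$ has unramified character and level exactly divisible by $\ell$, by (A2), so inertia acts unipotently \cite{Ca1}. At $p$ the representation is crystalline with weights $0$ and $2k-1$ \cite{Sc}. If $p<2k$, then $a_h(p)\equiv a_f(p)$ is a unit, so $\rho|_{G_p}$ has an unramified quotient \cite{Wi}. Thus $\rho$ satisfies conditions (1)--(3) of Section \ref{GaloisSection}.

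The traces of the product of all these representations lie in $\T_Q$. By \cite{Ca2} the product descends to a deformation of $\rhobar$ over $\T_Q$. Deformation conditions are preserved under products and subobjects, so we obtain a homomorphism $R_Q\to\T_Q$ with the stated effect on traces.

As $\T_Q$ is reduced, it remains to check for each $\phi$ and each $v\mid Q$ that $\xi_v$ specializes to $\chi^{-1}$ on $I_v$. If $\chi$ is unramified at $v$, then so is $h$, since it is not special, and both sides are trivial. If $\chi$ is ramified at $v$, then so is $\chi^2$. In this case $v$ divides the level of $h$, and Theorem \ref{ShimuraTheorem} gives $a_h(v)=u_v$. By \cite{Ca1}, the representation $\rho_h|_{G_v}$ contains the unramified character that sends $\Frob_v$ to $u_v$. Since $u_v$ reduces to $\alpha_v$, the twist of this character by $\chi^{-1}$ is the specialization of $\xi_v$. This proves the claim.
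\end{proof}

\subsection{Stabilization}

We next compare $H_Q$ with $H$. The middle term of (\ref{eq:Hecke}) has no analog in integral weight, and it is here that (\ref{eq:notpm}) is needed.

\begin{prop}\label{StabProp}
There is an isomorphism of $R_Q$-modules $H_Q/\mathfrak a_QH_Q\cong H$.
\end{prop}

\begin{proof}
By (\ref{eq:free}), the norm element of $\calO[\Delta_Q]$ identifies $H_Q/\mathfrak a_QH_Q$ with the invariants $H_Q^{\Delta_Q}$. It is therefore enough to find an isomorphism $\iota:H\to H_Q^{\Delta_Q}$ that commutes with $T(\ell^2)$ for all $\ell\nmid 2NQ$.

By Hensel's lemma, for $v\mid Q$ we can factor
\[
X^2-T_vX+v^{2k-1}=(X-A_v)(X-B_v)
\]
over $\T$, where $A_v$ and $B_v$ reduce to $\alpha_v$ and $\beta_v$. For $\phi\in H$ define
\[
\iota(\phi):=\sum_{d\mid Q}U(d^2)\Bigg(\prod_{v\mid Q/d}(-B_v)\,\phi\Bigg)\in\calS(NQ).
\]
This map commutes with $T(\ell^2)$ for $\ell\nmid 2NQ$. From (\ref{eq:Hecke}) we have $U(v^2)T(v^2)\phi=U(v^2)^2\phi+v^{2k-1}\phi$, and hence
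\[
U(v^2)\big(U(v^2)\phi-B_v\phi\big)=U(v^2)A_v\phi-B_vA_v\phi .
\]
It follows that
\begin{equation}\label{eq:Uiota}
U(v^2)\,\iota(\phi)=\iota(A_v\phi),
\end{equation}
so $\iota$ takes values in $H_Q^{\Delta_Q}$.

We claim that $\iota$ is injective modulo $\lambda$. By (\ref{eq:Uiota}), its kernel on $H/\lambda H$ is stable under $A_v$, and thus also under $T_v=A_v+v^{2k-1}A_v^{-1}$. So the kernel is a $\T$-submodule. If it is nonzero, then it contains an element $\phi\neq0$ that is annihilated by $\m$. For this $\phi$ we have, in $\F[[q]]$,
\[
\iota(\phi)=\prod_{v\mid Q}\big(U(v^2)-\beta_v\big)\phi .
\]
Now let $\psi=\sum_{n\geq1}c(n)q^n$ be any nonzero series over $\F$ on which the formal operator (\ref{eq:Hecke}), with $\ell=v$ and $\chi=1$, acts by $\alpha_v+\beta_v$. Since $v=1$ in $\F$, the $n$-th coefficient of $(U(v^2)-\beta_v)\psi$ is
\[
\left(\alpha_v-\leg{(-1)^kn}{v}\right)c(n)-c(n/v^2).
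\]
By (\ref{eq:notpm}) this is nonzero for the least $n$ with $c(n)\neq0$. The formal operators at different primes commute, so we can apply this to the primes $v\mid Q$ in turn. We conclude that $\iota(\phi)\neq0$, which proves the claim.

It remains to compare ranks. Let $W$ be the localization of $\calS(NQ)$ at the ideal generated by $\lambda$ and the $T_\ell-a_f(\ell)$ with $\ell\nmid 2NQ$. A newform of trivial character and level dividing $NQ$ with these residual eigenvalues has residual representation $\rhobar$. Its level is divisible by $N$ by (A2), and it is prime to $Q$ because the form is not special at any $v\mid Q$. Its eigenvalues at the primes $v\mid Q$ are then also congruent to those of $f$. Theorem \ref{KohnenTheorem}, applied at levels $N$ and $NQ$, now gives
\[
\rank W=2^s\rank H,
\]
where $s$ is the number of prime factors of $Q$.

There are $2^s$ ways to choose one of $\alpha_v,\beta_v$ for each $v\mid Q$. They cut out $2^s$ independent summands of $W$, one of which is $H_Q^{\Delta_Q}$. The claim applies to each choice, so each summand has rank at least $\rank H$. Hence each has rank exactly $\rank H$. A map between free $\calO$-modules of equal rank that is injective modulo $\lambda$ is an isomorphism.
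\end{proof}

\section{Proof of Theorems \ref{CongTheorem} and \ref{FreeTheorem}}\label{MainSection}

\subsection{Proof of Theorem \ref{FreeTheorem}}

\noindent(1)\quad We apply Theorem \ref{DiamondTheorem} to $\overline R:=R/\lambda R$ and $\overline H:=H/\lambda H$, with $r$ as in Proposition \ref{TWProp}. Note that $\overline H\neq0$, since $g\in H$. Given $n$, choose $Q$ as in that proposition, together with a surjection $B\to R_Q/\lambda R_Q$. Put $H_n:=H_Q/\lambda H_Q$. The group $\Delta_Q$ is a product of $r$ cyclic groups of orders $p^{n_i}$ with $n_i\geq n$, so
\[
\F[\Delta_Q]\cong A/J_n,\qquad J_n:=\big(S_1^{p^{n_1}},\dots,S_r^{p^{n_r}}\big)\subset\m_A^n.
\]
Lift the map $A\to\F[\Delta_Q]\to R_Q/\lambda R_Q$ to a map $A\to B$. Condition (1) of Theorem \ref{DiamondTheorem} holds by construction, and condition (2) holds by Proposition \ref{StabProp}. Condition (3) follows from (\ref{eq:free}) and Proposition \ref{ActionProp}. Thus $\overline R$ is a complete intersection of dimension zero, and $\overline H\cong\overline R^{\,m}$ for some $m\geq1$.

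By Nakayama's lemma this isomorphism lifts to a surjection $R^m\to H$. Since $H$ is torsion-free, the kernel $K$ satisfies $K=\lambda K$, so $K=0$.

By (A2), every newform that contributes to $H$ has level exactly $N$. By Theorem \ref{KohnenTheorem} and strong multiplicity one, each character of $R$ therefore occurs at most once in $H\otimes\overline\Q_p$. Hence $m=1$. Finally,
\[
R\subset\T\subset\operatorname{End}_R(H)=R,
\]
so $R=\T$, and (1) follows.

\medskip
\noindent(2)\quad A local complete intersection of dimension zero is Gorenstein, so its socle is one-dimensional. Since $\overline H\cong\overline R$, the subspace $\overline H[\m]$ annihilated by $\m$ is one-dimensional. This subspace equals $(\calS(N)/\lambda\calS(N))[\m]$, and it contains the reduction of $g$, which is nonzero.

\medskip
\noindent(3)\quad Some coefficient of $g$ is a unit, and its index has the form $|D_0|n^2$ for a fundamental discriminant $D_0$ with $(-1)^kD_0>0$. By (\ref{eq:squareclass}), $c_g(|D_0|)$ is a unit as well.

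Now let $D_0$ be any discriminant with this property, and let $H^\vee:=\operatorname{Hom}_\calO(H,\calO)$. The space $H^\vee/\m H^\vee$ is dual to $\overline H[\m]$. By (2), it is spanned by the functional $\phi\mapsto c_\phi(|D_0|)$. By Nakayama's lemma this functional generates $H^\vee$ over $\T$. Expressing $\phi\mapsto c_\phi(n)$ in terms of it gives the element $t_n$.

The space $H\otimes\overline\Q_p$ is spanned by forms that correspond to newforms of level $N$. Thus (\ref{eq:squareclass}) shows that $\Sh_{D_0}$ is a Hecke-equivariant map from $H$ to $S_{2k}(N,\calO)_\m$. Suppose that $\Sh_{D_0}(\phi)\equiv0\pmod\lambda$. For every $n$, the number $c_\phi(n)=c_{t_n\phi}(|D_0|)$ is the first coefficient of $t_n\Sh_{D_0}(\phi)$, so it lies in $\lambda$. Hence $\Sh_{D_0}$ is injective modulo $\lambda$. The two lattices have the same rank by Theorem \ref{KohnenTheorem}, so $\Sh_{D_0}$ is an isomorphism. \qed

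\subsection{Proof of Theorem \ref{CongTheorem} and Corollary \ref{LCor}}

Let $h\in S_{2k}(N,\calO)_\m$ be a newform, and let $g_h$ be a corresponding primitive form. By Theorem \ref{FreeTheorem} (3),
\[
c_{g_h}(n)=t_n(h)\,c_{g_h}(|D_0|)\qquad\text{for all }n\geq1.
\]
Since $g_h$ is primitive, $c_{g_h}(|D_0|)$ is a unit, and
\begin{equation}\label{eq:universal}
\frac{g_h}{c_{g_h}(|D_0|)}=\sum_{n\geq1}t_n(h)\,q^n .
\end{equation}

Each $t_n$ is a polynomial over $\calO$ in the operators $T_\ell$ with $\ell\nmid2N$. Under the hypotheses of Theorem \ref{CongTheorem} we therefore have $t_n(f)\equiv t_n(f')\pmod{\lambda^j}$. Applying (\ref{eq:universal}) to $f$ and $f'$ proves the theorem, with $u=c_g(|D_0|)/c_{g'}(|D_0|)$.

Now let $N=1$. The line spanned by $g_h$ is stable under complex conjugation of the coefficients, so the form (\ref{eq:universal}) has real coefficients. Denote this form by $\widetilde g_h$. The formula of Kohnen and Zagier \cite{KZ} reads
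\[
\frac{t_{|D|}(h)^2}{\langle\widetilde g_h,\widetilde g_h\rangle}=\frac{(k-1)!}{\pi^k}\,\frac{L^*(h,D)}{\langle h,h\rangle}.
\]
Since $t_{|D_0|}(h)=1$, Corollary \ref{LCor} follows. \qed

\section{Proof of Theorem \ref{WeightTheorem}}\label{WeightSection}

Let $E_w$ denote the normalized Eisenstein series of weight $w$ and level one. We use the classical congruences $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2\pmod p$ (see \cite{SD}). The form
\[
g^*(z):=g(z)\,E_{p-1}(4z)^{(k'-k)/(p-1)}
\]
lies in $S^+_{k'+1/2}(N)$ and is congruent to $g$. The formulas (\ref{eq:Hecke}) for $k$ and $k'$ agree modulo $\lambda$. This is also true for $\ell=p$, because $k\geq2$. Hence the reduction of $g^*$ is nonzero and is annihilated by the maximal ideal attached to $f'$. By Theorem \ref{FreeTheorem} (2) it is a nonzero multiple of the reduction of $g'$. \qed

\medskip
We conclude by showing that multiplicity one can fail at a small prime that is not ordinary. Let $\Theta:=q\frac{d}{dq}$. If $\phi$ lies in the plus space of weight $\kappa$, then $\Theta\phi-\frac\kappa3E_2(4z)\phi$ lies in the plus space of weight $\kappa+2$. If $\phi$ has coefficients in $\calO$, then
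\[
\Theta\phi\equiv\left(\Theta\phi-\frac\kappa3E_2(4z)\phi\right)E_{p-1}(4z)+\frac\kappa3E_{p+1}(4z)\,\phi\pmod\lambda ,
\]
and the right side lies in the plus space of weight $\kappa+p+1$.

Take $p=13$ and the form $\delta$ in (\ref{eq:delta}). Modulo $13$, the two series
\[
E_{12}(4z)^7\,\Theta^6\delta\equiv\sum_{n\geq1}\leg{n}{13}c_\delta(n)\,q^n
\qquad\text{and}\qquad
\Theta^{12}\delta\equiv\sum_{13\nmid n}c_\delta(n)\,q^n
\]
are reductions of forms in $S^+_{k+1/2}(1)$ with $k=174$. By (\ref{eq:Hecke}), both have eigenvalue $\tau(\ell)$ under $T(\ell^2)$ for $\ell\neq2,13$, and both are annihilated by $T(13^2)$. They are linearly independent, since $c_\delta(1)=1$, $c_\delta(5)\equiv3\pmod{13}$, and $\leg{5}{13}=-1$. This system of eigenvalues lifts to a newform of level one and weight $348$. That newform satisfies (A1) and (A2), but the conclusion of Theorem \ref{FreeTheorem} (2) fails for it.

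\end{document}
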